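\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Sharp Reverse Triangle Inequality]{Sharp Reverse Triangle Inequality for the Absolute Value in Schatten Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

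\begin{document}

\begin{abstract}
Let $1<p<\infty$ and $p^*=\max\{p,p/(p-1)\}$. We show that the absolute value $|A|=(A^*A)^{1/2}$ satisfies, in the Schatten $p$-norm,
\[
 \bigl\||A|-|B|\bigr\|_p\leq\frac1{\sin(\pi/2p^*)}\,\|A-B\|_p .
\]
For Hermitian $A$ and $B$ the constant becomes $\cot(\pi/2p^*)$. Both constants are best possible. The case $p=2$ is the inequality of Araki and Yamagami. The same bounds hold in every noncommutative $L_p$-space. The main step is a noncommutative Ess\'en--Verbitsky inequality: $\|\Re F\|_p\geq\sin(\pi/2p^*)\|F\|_p$ whenever $F$ has real spectrum.
\end{abstract}

\maketitle

\section{Introduction}
The absolute value of a matrix $A$ is
\[
 |A|=(A^*A)^{1/2}.
\]
The scalar triangle inequality has a form for sums and a form for differences, and for matrices each of them needs a constant. The form for sums is
\begin{equation}\label{eq:sum}
 \|A_1+\cdots+A_m\|_p\leq C\bigl\||A_1|+\cdots+|A_m|\bigr\|_p .
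\end{equation}
The problem of its best constant is due to Lee \cite{Lee} and to Tang and Zhang \cite{TZ}. Qiu \cite{Qiu} recently passed from $p=2$ to all $p\geq2$. The form for differences is
\begin{equation}\label{eq:diff}
 \bigl\||A|-|B|\bigr\|_p\leq C\|A-B\|_p .
\end{equation}
It is the older of the two, and it is the model case of the theory of operator Lipschitz functions. No dimension-free constant exists for $p=\infty$, by Kato \cite{Kato}, or for $p=1$, by Davies \cite{Davies}. For $p=2$, Araki and Yamagami \cite{AY} found in 1981 that the best constant is $\sqrt2$, and that it is $1$ for Hermitian matrices. Davies \cite{Davies} proved \eqref{eq:diff} for $1<p<\infty$. His result was extended to other norms in \cite{Kosaki92} and to semifinite algebras in \cite{DDPS}. The constant has order $p^2/(p-1)$; see \cite{CMPS} for general Lipschitz functions. As far as we know, its value has not been found for any $p\neq2$, either for general or for Hermitian matrices.

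In this paper we find both values for all $1<p<\infty$. Put $q=p/(p-1)$, $p^*=\max\{p,q\}$, and
\begin{equation}\label{eq:const}
 K_p=\frac1{\sin(\pi/2p^*)},\qquad H_p=\cot\frac{\pi}{2p^*}.
\end{equation}
Below, $\M$ is a matrix algebra or, more generally, a von Neumann algebra with a normal faithful finite trace.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $A,B\in\M$. Then
\begin{equation}\label{eq:main}
 \bigl\||A|-|B|\bigr\|_p\leq K_p\|A-B\|_p .
\end{equation}
If $A$ and $B$ are Hermitian, then
\begin{equation}\label{eq:herm}
 \bigl\||A|-|B|\bigr\|_p\leq H_p\|A-B\|_p .
\end{equation}
Neither inequality holds for matrices of all sizes with a smaller constant.
\end{theorem}

Both bounds come from the following comparison between an operator and its real part $\Re F=(F+F^*)/2$.

\begin{theorem}\label{thm:essen}
Let $F\in\M$.

\noindent{\rm (i)} If $F$ has real spectrum and $1<p<\infty$, then
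\[
 \|\Re F\|_p\geq\sin(\pi/2p^*)\,\|F\|_p .
\]
\noindent{\rm (ii)} If $F$ has spectrum $\{0\}$ and $2\leq p<\infty$, then
\[
 \|\Re F\|_p\leq\cos(\pi/2p)\,\|F\|_p .
\]
Both constants are optimal already for nilpotent matrices.
\end{theorem}

For analytic functions on the disc, these inequalities are due to Verbitsky \cite{Verbitsky} and Ess\'en \cite{Essen}. They refine the theorem of Pichorides \cite{Pichorides} that the conjugate function operator has norm $H_p$. The closest noncommutative work is that of Long \cite{Long}, which gives the sharp constants for the Hilbert transform, for the Riesz projection, and in Matsaev's inequality between the real and imaginary parts of a Volterra operator. Theorem~\ref{thm:essen} concerns a different quantity. As is pointed out in \cite{Long}, the norms of the real linear combinations of $\Re F$ and $\Im F$ do not in general recover $\|F\|_p$.

We therefore replace the pair $(\Re F,\Im F)$ by the pair $(\Re F,F^*F)$. This pair carries the singular values of $F$, and it also carries the spectrum, because
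\begin{equation}\label{eq:factor}
 F^*F-2w\Re F+w^2=(F^*-w)(F-w),\qquad w\in\C .
\end{equation}
We apply to it a form of the positivity discovered by Stahl \cite{Stahl} and Hein\"avaara \cite{Hei}. The outcome is Theorem~\ref{thm:transfer}: a scalar proof by a subharmonic minorant extends to operators as soon as its remainder is a convex function of $|z|^2$ for fixed $\Re z$. The classical minorants turn out to have this property. Section~\ref{sec:cons} treats infinite traces and type III algebras, and gives the sharp Schatten form of Kahan's eigenvalue inequality.

\begin{remark}
Qiu also asks for the best constant in \eqref{eq:sum} when $1<p<2$. We do not answer that question here.
\end{remark}

\section{Preliminaries}
Let $\M\subset\mathcal B(\mathcal H)$ be a von Neumann algebra with a normal faithful trace $\tau$ such that $\tau(1)=1$, and let
\[
 \|X\|_p=\tau(|X|^p)^{1/p}.
\]
The normalization of the trace has no effect on the two theorems. The algebra $M_2(\M)$ also carries its normalized trace. We write $\spec X$ for the spectrum and $\|X\|$ for the operator norm.

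The logarithm of the Fuglede--Kadison determinant is
\[
 L(X)=\tau(\log|X|)\in[-\infty,\infty).
\]
It is upper semicontinuous, and $L(XY)=L(X)+L(Y)$ \cite{FK}. We use two results of Brown \cite{Brown}. First, $z\mapsto L(X+zY)$ is subharmonic on $\C$ or identically $-\infty$. Second, each $T\in\M$ has a unique probability measure $\mu_T$, supported in $\spec T$, with
\[
 L(T-w)=\int\log|z-w|\,d\mu_T(z),\qquad w\in\C .
\]
For $d\times d$ matrices all this is elementary: $L(X)=d^{-1}\log|\det X|$, and $\mu_T$ is the normalized counting measure of the eigenvalues.

For Hermitian $X$, let $\lambda_s(X)$, $0<s<1$, be the decreasing eigenvalue function. Then
\[
 \tau(f(X))=\int_0^1f(\lambda_s(X))\,ds,\qquad
 |\lambda_s(X)-\lambda_s(Y)|\leq\|X-Y\| .
\]
For Hermitian $A,B$, let $W(A,B)\subset\R^2$ be the closure of the set of points $(\langle A\xi,\xi\rangle,\langle B\xi,\xi\rangle)$ with $\|\xi\|=1$.

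\section{Auxiliary results}
We begin by turning \eqref{eq:diff} into an inequality for anticommutators. Reductions of this kind go back to \cite{Davies,Kosaki92}.

\begin{proposition}\label{prop:equiv}
Let $1<p<\infty$ and $C>0$. The following are equivalent.

\noindent{\rm (i)} $\||A|-|B|\|_p\leq C\|A-B\|_p$ for all $A,B\in\M$.

\noindent{\rm (ii)} $2\|RS\|_q\leq C\|RS+SR\|_q$ for all Hermitian $R\in\M$ and all positive invertible $S\in\M$.
\end{proposition}

\begin{proof}
Let $X,Z\in\M$ and $\delta\geq0$, and suppose that $S=(X^*X+\delta)^{1/2}$ is invertible. The derivative $Y$ of $(|X+tZ|^2+\delta)^{1/2}$ at $t=0$ satisfies
\begin{equation}\label{eq:lyap}
 SY+YS=X^*Z+Z^*X .
\end{equation}
Hence, for Hermitian $R$,
\begin{equation}\label{eq:pair}
 \tau\bigl((RS+SR)Y\bigr)=2\Re\tau(RX^*Z).
\end{equation}

Assume (i), and take $\delta=0$ and $X=S$. Then $\|Y\|_p\leq C\|Z\|_p$, so
\[
 2\Re\tau(RSZ)\leq C\|RS+SR\|_q\|Z\|_p
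\]
for every $Z$. This is (ii).

Assume (ii), and take $\delta>0$. Every Hermitian $Q$ equals $RS+SR$ with $R=\int_0^\infty e^{-xS}Qe^{-xS}\,dx$. Since $\|S^{-1}X^*\|\leq1$, \eqref{eq:pair} gives
\[
 \tau(QY)\leq2\|RS\|_q\|Z\|_p\leq C\|Q\|_q\|Z\|_p .
\]
As $Y$ is Hermitian, $\|Y\|_p\leq C\|Z\|_p$. Integrate this along the segment from $B$ to $A$ and let $\delta\to0$.
\end{proof}

The next lemma is a version of Hein\"avaara's formula for the tracial joint spectral measure \cite{Hei}, with the origin moved to infinity. For matrices and exponential $f$ it corresponds to Stahl's theorem \cite{Stahl}. The idea of integrating a log-determinant is taken from \cite{Hei}. We give a direct proof that works in $\M$.

\begin{lemma}\label{lem:density}
Let $A,B\in\M$ be Hermitian, and suppose that $A$ has finite spectrum. There are a probability measure $\mu_0$ and an integrable function $\rho\geq0$ on $\R^2$, both supported in $W(A,B)$, such that
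\begin{equation}\label{eq:density}
 \tau\bigl(f(sA+tB)\bigr)=\int f(sa+tb)\,d\mu_0+t^2\iint f''(sa+tb)\,\rho(a,b)\,da\,db
\end{equation}
for all $s,t\in\R$ and $f\in C^\infty(\R)$.
\end{lemma}

\begin{proof}
Write $A=\sum_ja_jE_j$ with distinct $a_j$, and put $B_0=\sum_jE_jBE_j$. Let $\mu_0$ be the joint distribution of the commuting pair $(A,B_0)$. It is supported in $W(A,B)$, since $B$ and $B_0$ have the same quadratic form on the range of each $E_j$. For $a\notin\spec A$, define
\[
 \rho(a,b)=\frac1{2\pi}\int|\Im z|\,d\mu_{(A-a)^{-1}(B-b)}(z).
\]
If $(a,b)\notin W(A,B)$ and $z\notin\R$, the numerical range of $B-b-z(A-a)$ stays away from $0$, so this operator is invertible. Thus $(A-a)^{-1}(B-b)$ has real spectrum and $\rho(a,b)=0$.

The main point is the identity
\begin{equation}\label{eq:line}
 \int_\R\rho(a,0)\,da=\tfrac12\,\tau\bigl(|B|-|B_0|\bigr).
\end{equation}
To prove it, we integrate in two ways the function
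\[
 D(a,x)=L\bigl(B-x(A-a)\bigr)-L\bigl(B_0-x(A-a)\bigr).
\]

First fix $a\notin\spec A$, and put $T=(A-a)^{-1}B$ and $T_0=(A-a)^{-1}B_0$. Then
\[
 D(a,x)=\int\log|1-z/x|\,d(\mu_T-\mu_{T_0})(z).
\]
As $M\to\infty$, the integral $\int_{-M}^M\log|1-z/x|\,dx$ tends to $\pi|\Im z|$, uniformly for bounded $z$. Since $T_0$ is Hermitian,
\begin{equation}\label{eq:xint}
 \lim_{M\to\infty}\int_{-M}^MD(a,x)\,dx=2\pi^2\rho(a,0).
\end{equation}
The same formula for $B-b$ shows that $\rho$ is a Borel function.

Next fix $x\neq0$. Then
\[
 D(a,x)=\int_0^1\log\left|\frac{\lambda_s(A-B/x)-a}{\lambda_s(A-B_0/x)-a}\right|ds .
\]
The operator $G=\sum_{j\neq k}(a_j-a_k)^{-1}E_jBE_k$ is skew-Hermitian, and $AG-GA=B-B_0$. Hence $e^{yG}(A+yB)e^{-yG}=A+yB_0+O(y^2)$ as $y\to0$. Together with the trivial bound $\|B-B_0\|/|x|$, this gives
\[
 |\lambda_s(A-B/x)-\lambda_s(A-B_0/x)|\leq c\min\{|x|^{-1},|x|^{-2}\}
\]
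with $c$ independent of $s$ and $x$. The function $\log|1+1/a|$ belongs to $L_{3/2}(\R)$, so H\"older's inequality and scaling yield
\[
 \int_{-R}^R\left|\log\Bigl|\frac{\lambda-a}{\lambda'-a}\Bigr|\right|da\leq c_R|\lambda-\lambda'|^{2/3},\qquad\lambda,\lambda'\in\R .
\]
Therefore $\int_{-R}^R|D(a,x)|\,da=O(\min\{|x|^{-2/3},|x|^{-4/3}\})$, and $D$ is integrable on $[-R,R]\times\R$.

Let $\kappa(y)=(1+y)\log|1+y|+(1-y)\log|1-y|$. Then
\[
 \int_{-R}^R\log|\lambda-a|\,da=R\,\kappa(\lambda/R)+2R\log R-2R .
\]
By \eqref{eq:xint}, Fubini's theorem and the substitution $y=-1/(Rx)$,
\begin{equation}\label{eq:kappa}
 2\pi^2\int_{-R}^R\rho(a,0)\,da
 =\int_\R\tau\Bigl(\kappa\bigl(\tfrac AR+yB\bigr)-\kappa\bigl(\tfrac AR+yB_0\bigr)\Bigr)\frac{dy}{y^2}.
\end{equation}
The trace on the right is $O(\log(2+|y|))$, uniformly for $R\geq4\|A\|+1$. It vanishes at $y=0$, and so does its derivative, which equals $\tau(\kappa'(A/R)(B-B_0))$ there. Since $\kappa$ is given by a power series on $(-1,1)$, the trace is also uniformly $O(y^2)$ near $0$. We may thus let $R\to\infty$ under the integral sign. The function $\kappa$ is even, and
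\[
 \int_\R\kappa(y)\frac{dy}{y^2}=\int_\R\log\Bigl|\frac{1+y}{1-y}\Bigr|\frac{dy}y=\pi^2 .
\]
So the right side of \eqref{eq:kappa} tends to $\pi^2\tau(|B|-|B_0|)$. This proves \eqref{eq:line}.

Now apply \eqref{eq:line} with $sA+B-c$ in place of $B$, where $s,c\in\R$. Since
\[
 (A-a)^{-1}(sA+B-c)=(A-a)^{-1}\bigl(B-(c-sa)\bigr)+s,
\]
we obtain
\[
 \int_\R\rho(a,c-sa)\,da=\tfrac12\,\tau\bigl(|sA+B-c|-|sA+B_0-c|\bigr).
\]
As $\rho$ has bounded support, it is integrable. In \eqref{eq:density} we may assume that $f$ has compact support, and then $f(x)=\frac12\int|x-c|f''(c)\,dc$. Multiplying the last display by $f''(c)$ and integrating in $c$ gives \eqref{eq:density} for $t=1$. Rescaling $f$ gives all $t\neq0$, and the case $t=0$ is clear.
\end{proof}

We can now prove the comparison principle on which the paper rests. Let
\[
 \Omega=\{(a,b)\in\R^2:b>a^2\}.
\]
The map $z\mapsto(\Re z,|z|^2)$ identifies the upper half-plane with $\Omega$.

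\begin{theorem}\label{thm:transfer}
Let $u,v:\R\to\R$ be continuous. Let $\varphi:\C\to\R$ be continuous and subharmonic, with $\varphi(\bar z)=\varphi(z)$. Suppose that
\begin{equation}\label{eq:g}
 g(a,b)=u(a)+v(b)-\varphi\bigl(a+i\sqrt{b-a^2}\bigr)
\end{equation}
is nonnegative on $\Omega$ and convex in $b$ for each $a$. Then, for every $F\in\M$,
\begin{equation}\label{eq:transfer}
 \tau\bigl(u(\Re F)\bigr)+\tau\bigl(v(F^*F)\bigr)\geq\min_{\spec F}\varphi .
\end{equation}
If $\M$ is a matrix algebra, the right side can be replaced by $\int\varphi\,d\mu_F$.
\end{theorem}

\begin{proof}
\emph{Step 1: smoothing.} Let $\varepsilon>0$. Choose a Hermitian $A$ with finite spectrum and $\|A-\Re F\|\leq\varepsilon^2$, and put $B=F^*F+\varepsilon$. Let $(\alpha,\beta)$ be a random point of $\R^2$ with a smooth density $\eta$ supported in the disc of radius $\varepsilon^2$ about $0$. Write
\[
 A'=A+\alpha,\qquad B'=B+\beta .
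\]
By the Cauchy--Schwarz inequality, $W(\Re F,F^*F)\subset\overline\Omega$. So, for small $\varepsilon$, the compact set $W(A,B)+\operatorname{supp}\eta$ lies in $\Omega$.

Take $\mu_0$ and $\rho$ from Lemma~\ref{lem:density}. For $h$ locally integrable on $\Omega$, the function $h_\varepsilon(a,b)=\E\,h(a+\alpha,b+\beta)$ is smooth near $W(A,B)$. Define
\[
 \Lambda(h)=\int h_\varepsilon\,d\mu_0+\iint(\partial_b^2h_\varepsilon)\,\rho\,da\,db .
\]
Thus $\Lambda$ is integration against $\mu_0*\eta+\rho*\partial_b^2\eta$, a smooth function with compact support in $\Omega$, and $\Lambda(1)=1$. The hypotheses on $g$ give $\Lambda(g)\geq0$. If $f$ is a locally integrable Borel function on $\R$ and $(s,t)\neq0$, then \eqref{eq:density}, applied to the smooth function $x\mapsto\E f(x+s\alpha+t\beta)$, gives
\begin{equation}\label{eq:ridge}
 \Lambda\bigl(f(sa+tb)\bigr)=\E\,\tau\bigl(f(sA'+tB')\bigr).
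\end{equation}
With $\Phi(a,b)=\varphi(a+i\sqrt{b-a^2})$, it follows that
\begin{equation}\label{eq:step1}
 \E\,\tau\bigl(u(A')\bigr)+\E\,\tau\bigl(v(B')\bigr)\geq\Lambda(\Phi).
\end{equation}

\emph{Step 2: logarithms.} We claim that, for every $w\in\C$,
\begin{equation}\label{eq:jensen}
 \Lambda\bigl(\log|b-2wa+w^2|\bigr)\geq\E\,L(B'-2wA'+w^2).
\end{equation}
Write $b-2wa+w^2=\ell_1+i\ell_2$ with real affine functions $\ell_1,\ell_2$ of $(a,b)$, and let $X=\ell_1(A',B')$ and $Y=\ell_2(A',B')$. Poisson's formula gives
\[
 \log|\ell_1+i\ell_2|=\int_\R\log|\ell_1+x\ell_2|\,\frac{dx}{\pi(1+x^2)} .
\]
The coefficient of $b$ in $\ell_1+x\ell_2$ is $1$. Hence the $L_1$-norm of $\log|\ell_1+x\ell_2|$ on a fixed compact set is $O(\log(2+|x|))$. Fubini's theorem and \eqref{eq:ridge} show that the left side of \eqref{eq:jensen} equals
\[
 \E\int_\R L(X+xY)\,\frac{dx}{\pi(1+x^2)} .
\]
The function $L(X+zY)-\log|z+i|$ is subharmonic (or identically $-\infty$) and bounded above for $\Im z>-1/2$. Its value at $i$ is therefore at most its Poisson integral over $\R$. Since $\log|z+i|$ equals its own Poisson integral, the inner integral above is at least $L(X+iY)$. This proves \eqref{eq:jensen}.

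\emph{Step 3: the spectrum.} Let $R=\|F\|+1$. There are a constant $c$ and a finite positive measure $\nu$ with compact support such that
\begin{equation}\label{eq:riesz}
 \varphi(z)=c+\int\log|z-w|\,d\nu(w),\qquad|z|\leq R .
\end{equation}
Indeed, for large $M$ the function $\chi(z)=M\log|z/(2R)|$ is below $\varphi$ for $|z|\leq R$ and above $\varphi$ for $|z|=3R$. The function equal to $\max\{\varphi,\chi\}$ for $|z|\leq3R$ and to $\chi$ elsewhere is subharmonic. By the theorems of Riesz and Liouville, it is a logarithmic potential plus a constant.

For $z=a+i\sqrt{b-a^2}$ we have $(z-w)(\bar z-w)=b-2wa+w^2$. The symmetry of $\varphi$ therefore gives
\begin{equation}\label{eq:Phi}
 \Phi(a,b)=c+\frac12\int\log|b-2wa+w^2|\,d\nu(w),\qquad a^2<b\leq R^2 .
\end{equation}
For small $\varepsilon$, this region contains the support of $\Lambda$. Now consider the companion matrix
\[
 \Gamma=\begin{pmatrix}2A'&-B'\\1&0\end{pmatrix}\in M_2(\M).
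\]
With $P(w)=B'-2wA'+w^2$,
\[
 \Gamma-w=\begin{pmatrix}1&2A'-w\\0&1\end{pmatrix}
 \begin{pmatrix}0&-P(w)\\1&0\end{pmatrix}
 \begin{pmatrix}1&-w\\0&1\end{pmatrix}.
\]
The outer factors have spectrum $\{1\}$, so $L(\Gamma-w)=\frac12L(P(w))$.

As $\varepsilon\to0$, $\Gamma$ converges in norm, uniformly in $(\alpha,\beta)$, to the companion matrix $\Gamma_0$ of the pair $(\Re F,F^*F)$. The same factorization and \eqref{eq:factor} show that
\[
 \spec\Gamma_0\subset\spec F\cup\spec F^* .
\]
By upper semicontinuity of the spectrum, $\spec\Gamma$ lies in any given neighborhood of this union once $\varepsilon$ is small. In particular, \eqref{eq:riesz} holds on $\spec\Gamma$. Combining \eqref{eq:Phi} and \eqref{eq:jensen}, we get
\[
 \Lambda(\Phi)\geq c+\E\int L(\Gamma-w)\,d\nu(w)=\E\int\varphi\,d\mu_\Gamma\geq\min_{\spec F}\varphi-o(1).
\]
Letting $\varepsilon\to0$ in \eqref{eq:step1} proves \eqref{eq:transfer}. For matrices, the eigenvalues of $\Gamma$ converge with multiplicities to those of $F$ and $F^*$, so $\int\varphi\,d\mu_\Gamma\to\int\varphi\,d\mu_F$.
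\end{proof}

The functions $\varphi$ in the next lemma are the minorants of the scalar theory \cite{Pichorides,Verbitsky,Essen}. What we need in addition is the convexity of the remainder.

\begin{lemma}\label{lem:scalar}
Let $\psi=\pi/(2p)$. In each of the following cases there is a function $\varphi$ with $\varphi(0)=0$ for which the hypotheses of Theorem~\ref{thm:transfer} hold:
\[
\begin{array}{llll}
 {\rm(a)}&1<p<2,&u(a)=|a|^p/\cos^p\psi,&v(b)=-|b|^{p/2};\\[2pt]
 {\rm(b)}&2<p<\infty,&u(a)=|a|^p/\sin^p\psi,&v(b)=-|b|^{p/2};\\[2pt]
 {\rm(c)}&2<p<\infty,&u(a)=-|a|^p/\cos^p\psi,&v(b)=|b|^{p/2}.
\end{array}
\]
In cases {\rm(a)} and {\rm(b)}, moreover, $\varphi\geq0$ on $\R$.
\end{lemma}

\begin{proof}
Put $\sigma=\sgn(2-p)$ and $k=|p-2|$. The function $\sin^2(\pi t/2)$ is convex on $[0,\frac12]$, concave on $[\frac12,1]$, and equal to $t$ at $t=0,\frac12,1$. Taking $t=1/p$ gives
\begin{equation}\label{eq:sine}
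 \sigma\,(p\sin^2\psi-1)\geq0 .
\end{equation}
Write $z=a+iy$, $r=|z|$, $b=r^2$ and $\omega(z)=u(a)+v(r^2)$. Let $\theta\in[0,\pi/2]$ be the angle between $z$ and the real axis in cases (a) and (c), and between $z$ and the imaginary axis in case (b). For $\theta\geq\psi$ put $\varphi=\omega$. For $\theta\leq\psi$ put
\begin{equation}\label{eq:phi}
 \varphi(z)=\begin{cases}
 \sigma\tan\psi\;r^p\cos p\theta&\text{in cases (a), (c)},\\
 -\cot\psi\;r^p\cos p\theta&\text{in case (b)}.
 \end{cases}
\end{equation}
At $\theta=\psi$ the two expressions vanish and have the same $\theta$-derivative. Thus $\varphi\in C^1(\C)$. The symmetry of $\varphi$ and the assertions about its values on $\R$ are clear.

The function $\varphi$ is harmonic where $\theta<\psi$. Let $\theta>\psi$ and $a\neq0$. In cases (a) and (c) we have $|a|\leq r\cos\psi$, and
\[
 \Delta\varphi=\sigma p\Bigl(\frac{(p-1)|a|^{p-2}}{\cos^p\psi}-pr^{p-2}\Bigr)
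 \geq\sigma pr^{p-2}\,\frac{p\sin^2\psi-1}{\cos^2\psi}\geq0 .
\]
In case (b) we have $|a|\geq r\sin\psi$, and \eqref{eq:sine} gives
\[
 \Delta\varphi\geq pr^{p-2}\Bigl(\frac{p-1}{\sin^2\psi}-p\Bigr)\geq0 .
\]
Since $\varphi$ is $C^1$, the finitely many remaining lines do not contribute to its distributional Laplacian. Hence $\varphi$ is subharmonic.

For fixed $a\neq0$, the function $g(a,\cdot)$ is $C^1$ and vanishes on the interval where $\theta\geq\psi$. It is therefore enough to prove that $\partial_b^2g\geq0$ for $0<\theta<\psi$. This gives both convexity and nonnegativity, and $a=0$ follows by continuity. We use
\[
 \partial_b^2=\frac1{4y^2}\Bigl(\partial_y^2-\frac1y\partial_y\Bigr),\qquad y>0 .
\]

In case (b), $r^p\cos p\theta=\Re(y+i|a|)^p$, and differentiation gives
\[
 \frac{4\,\partial_b^2g}{p\,r^{p-4}}
 =\cot\psi\;\frac{k\cos k\theta\cos\theta+\sin k\theta\sin\theta}{\cos^3\theta}-k .
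\]
Here $0<k\theta<k\psi=\pi/2-2\psi$. So the right side is at least
\[
 k(\cot\psi\sin2\psi-1)=k\cos2\psi\geq0 .
\]

In cases (a) and (c), $r^p\cos p\theta=\Re(|a|+iy)^p$, and
\begin{equation}\label{eq:gbb}
 \frac{4\,\partial_b^2g}{p\,r^{p-4}}=k+\tan\psi\;\frac{n(\theta)}{\sin^3\theta},
 \qquad n(\theta)=\sin k\theta\cos\theta-k\cos k\theta\sin\theta .
\end{equation}
We have $n(0)=0$ and $n'(\theta)=(k^2-1)\sin k\theta\sin\theta$. If $k\geq1$, then $n\geq0$ on $[0,\psi]$ and we are done. If $k<1$, then
\[
 \frac{n'(\theta)}{(\sin^3\theta)'}=-\frac{1-k^2}3\cdot\frac{\sin k\theta}{\sin\theta}\cdot\frac1{\cos\theta}
\]
decreases on $(0,\pi/2)$, and hence so does $n(\theta)/\sin^3\theta$. The right side of \eqref{eq:gbb} is then smallest at $\theta=\psi$. Using $(p-2)\psi=\pi/2-2\psi$, we find that its value there is $\sigma(p-1/\sin^2\psi)$. This is nonnegative by \eqref{eq:sine}.
\end{proof}

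\section{Proof of the main theorem}
We start with the comparison between $F$ and $\Re F$.

\begin{proof}[Proof of Theorem~\ref{thm:essen}]
By continuity in $p$, we may assume that $p\neq2$. Apply Theorem~\ref{thm:transfer} to the functions of Lemma~\ref{lem:scalar}. If $\spec F\subset\R$, cases (a) and (b) give (i); for $p<2$ note that $\cos(\pi/2p)=\sin(\pi/2q)$. If $\spec F=\{0\}$, case (c) gives (ii).

For optimality we use the classical scalar examples \cite{Pichorides}. Let $1<p<\infty$ and $0<\gamma<1/p$. The function
\[
 f_\gamma(z)=\Bigl(\frac{1+z}{1-z}\Bigr)^\gamma
\]
belongs to the Hardy space $H^p$ and has argument $\pm\pi\gamma/2$ on the circle. Its norm tends to infinity as $\gamma\uparrow1/p$. Approximate $f_\gamma-1$ by polynomials, and multiply by $i$ if $p>2$. This gives polynomials $f$ with $f(0)=0$ for which $\|\Re f\|_p/\|f\|_p$ and $\|\Im f\|_p/\|f\|_p$ are arbitrarily close to $\sin(\pi/2p^*)$ and $\cos(\pi/2p^*)$.

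Let $J_d$ be the nilpotent upper shift on $\C^d$ and $U_d$ the corresponding cyclic shift. For fixed $f$, the rank and the operator norm of $f(J_d)-f(U_d)$ are bounded in $d$. The normalized trace of $|f(U_d)|^p$ is a Riemann sum for $\|f\|_p^p$, and likewise for the real and imaginary parts. Hence there is a sequence of strictly upper triangular matrices $N=f(J_d)$ with
\begin{equation}\label{eq:extremal}
 \frac{\|\Re N\|_p}{\|N\|_p}\to\sin\frac\pi{2p^*},\qquad
 \frac{\|\Im N\|_p}{\|N\|_p}\to\cos\frac\pi{2p^*}.
\end{equation}
The matrices $N$ and $iN$ show that (i) and (ii) are optimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R$ be Hermitian and let $S$ be positive and invertible. The operator $F=2RS$ is similar to $2S^{1/2}RS^{1/2}$, so it has real spectrum. Its real part is $RS+SR$. Theorem~\ref{thm:essen}(i), with exponent $q$, gives
\[
 2\|RS\|_q\leq K_p\|RS+SR\|_q .
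\]
By Proposition~\ref{prop:equiv}, this proves \eqref{eq:main}.

Now let $A$ and $B$ be Hermitian. By approximation in operator norm, we may assume that they have finite spectral decompositions $A=\sum_ja_jP_j$ and $B=\sum_kb_kQ_k$ with all $a_j,b_k\neq0$. Since $a^2-b^2=|a|^2-|b|^2$ for real $a,b$,
\[
 |A|-|B|=\sum_{j,k}\frac{a_j+b_k}{|a_j|+|b_k|}\,P_j(A-B)Q_k .
\]
Following the idea of Davies \cite{Davies}, we reduce this multiplier to triangular ones. For $0<t<1$, put $h_t(x)=\max\{(1-t)x,-tx\}$ and
\[
 m_t(a,b)=\begin{cases}\sgn a,&h_t(a)>h_t(b),\\ \sgn b,&h_t(a)\leq h_t(b).\end{cases}
\]
If $a$ and $b$ have opposite signs, the first alternative occurs for a set of $t$ of measure $|a|/(|a|+|b|)$. Thus, for all nonzero $a,b$,
\[
 \int_0^1m_t(a,b)\,dt=\frac{a+b}{|a|+|b|}.
\]
So \eqref{eq:herm} follows once we show that each map
\[
 \Psi_t(X)=\sum_{j,k}m_t(a_j,b_k)P_jXQ_k,\qquad X\in\M,
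\]
satisfies $\|\Psi_t(X)\|_p\leq H_p\|X\|_p$. The map $\Psi_t$ is self-adjoint for the trace inner product. By duality, we may assume that $p\geq2$.

Let $X_1$ be the sum of the terms $P_jXQ_k$ with $h_t(a_j)>h_t(b_k)$, and let $X_2=X-X_1$. With $U=\sgn A$ and $V=\sgn B$, we have $\Psi_t(X)=UX_1+X_2V$. In $M_2(\M)$, set
\[
 F=\begin{pmatrix}0&X_1\\X_2^*&0\end{pmatrix},\qquad
 G=\begin{pmatrix}U&0\\0&V\end{pmatrix}F .
\]
Give the level $h_t(a_j)$ to the range of $P_j\oplus0$ and the level $h_t(b_k)$ to the range of $0\oplus Q_k$. The entry $X_1$ strictly raises the level, the entry $X_2^*$ does not lower it, and $U\oplus V$ preserves it. Hence $F^2$ and $G^2$ strictly raise the level, and both $F$ and $G$ are nilpotent. Moreover,
\[
 \|G\|_p=\|F\|_p,\qquad2\|\Re F\|_p=\|X\|_p,\qquad2\|\Re G\|_p=\|\Psi_t(X)\|_p .
\]
Apply Theorem~\ref{thm:essen}(ii) to $G$ and Theorem~\ref{thm:essen}(i) to $F$. We obtain
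\[
 \|\Psi_t(X)\|_p\leq2\cos\frac\pi{2p}\,\|F\|_p\leq\cot\frac\pi{2p}\,\|X\|_p .
\]
This proves \eqref{eq:herm}.

We turn to optimality. Let $N$ be a strictly upper triangular $d\times d$ matrix and $Q=\Re N$. Let $S=\diag(s_1,\ldots,s_d)$ with $s_j=t^j$, where $t\to\infty$.

Suppose that \eqref{eq:main} holds for all matrices with a constant $C$. The Hermitian matrix $R$ with entries $Q_{jk}/(s_j+s_k)$ satisfies $RS+SR=Q$ and $2RS\to N$. Proposition~\ref{prop:equiv} gives $\|N\|_q\leq C\|\Re N\|_q$. By \eqref{eq:extremal} with exponent $q$, we get $C\geq K_p$.

Suppose that \eqref{eq:herm} holds for all Hermitian matrices with a constant $C$. Differentiate the absolute value at $S\oplus(-S)$ in the direction $\left(\begin{smallmatrix}0&Q\\Q&0\end{smallmatrix}\right)$. By \eqref{eq:lyap}, the derivative is
\[
 \begin{pmatrix}0&T\\T^*&0\end{pmatrix},\qquad T_{jk}=\frac{s_j-s_k}{s_j+s_k}\,Q_{jk}.
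\]
Since $T\to(N^*-N)/2=-i\Im N$, we obtain $\|\Im N\|_p\leq C\|\Re N\|_p$. By \eqref{eq:extremal}, $C\geq H_p$.
\end{proof}

\section{Extensions and eigenvalue perturbation}\label{sec:cons}
In this section, Schatten norms are taken with the usual trace $\Tr$. We first remove the finiteness assumption.

\begin{corollary}\label{cor:general}
Let $1<p<\infty$. Inequality \eqref{eq:main}, and for Hermitian $A,B$ inequality \eqref{eq:herm}, hold in each of the following situations.

\noindent{\rm (i)} $A,B$ are bounded operators on a Hilbert space and $A-B\in\mathcal S_p$.

\noindent{\rm (ii)} $A,B$ belong to the Haagerup space $L_p(\mathcal N)$ of an arbitrary von Neumann algebra $\mathcal N$.
\end{corollary}

\begin{proof}
For (i), let $P$ run through the net of finite-rank projections. Then $|PAP|-|PBP|\to|A|-|B|$ strongly, and $\|P(A-B)P\|_p\leq\|A-B\|_p$. Apply Theorem~\ref{thm:main} and the lower semicontinuity of the Schatten norm.

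For (ii), we may assume that $\mathcal N$ is $\sigma$-finite, by passing to a corner that supports $A$ and $B$. Haagerup's reduction \cite[Sections 2 and 3]{HJX} embeds $L_p(\mathcal N)$ in a space $L_p(\mathcal R)$ that is the closure of an increasing union of spaces $L_p(\mathcal R_n)$, where each $\mathcal R_n$ has a normal faithful finite trace. These isometric inclusions respect adjoints and absolute values. The inequalities hold in each $L_p(\mathcal R_n)$, and hence in $L_p(\mathcal R)$, by Theorem~\ref{thm:main} and the norm continuity of the absolute value \cite{Kosaki84}.
\end{proof}

Kahan \cite{Kahan} compared the eigenvalues of a Hermitian matrix with those of an arbitrary matrix in the Hilbert--Schmidt norm, with the sharp constant $\sqrt2$. The constant $K_p$ plays the same role for other exponents.

\begin{corollary}\label{cor:kahan}
Let $A$ be a Hermitian $d\times d$ matrix with eigenvalues $\alpha_1\geq\cdots\geq\alpha_d$. Let $B$ be any $d\times d$ matrix, with eigenvalues ordered so that $\Re\beta_1\geq\cdots\geq\Re\beta_d$. Then
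\begin{align*}
 \Bigl(\sum_j|\alpha_j-\Re\beta_j|^p\Bigr)^{1/p}&\leq K_p\|A-B\|_p,\qquad1<p<\infty,\\
 \Bigl(\sum_j|\alpha_j-\beta_j|^p\Bigr)^{1/p}&\leq K_p\|A-B\|_p,\qquad1<p\leq2 .
\end{align*}
In both inequalities, $K_p$ is the best constant independent of $d$.
\end{corollary}

\begin{proof}
We may assume that $B$ is upper triangular with diagonal $(\beta_j)$. Let $D=\diag(\Re\beta_j)$. Lidskii's theorem gives $\sum_j|\alpha_j-\Re\beta_j|^p\leq\|A-D\|_p^p$. For Hermitian $Q$ and $y\in\R^d$, let $F$ be the upper triangular matrix with $\Re F=Q$ and $\Im(F_{jj})=y_j$. Then
\begin{equation}\label{eq:kahan}
 \Tr Q(A-D)+\sum_jy_j\Im\beta_j=\Re\Tr F(A-B)\leq\|F\|_q\|A-B\|_p .
\end{equation}
If $y=0$, then $\|F\|_q\leq K_p\|Q\|_q$ by Theorem~\ref{thm:essen}(i). This proves the first inequality.

Let $p<2$, and take $\varphi$ from Lemma~\ref{lem:scalar}(b) with exponent $q$. We have $\varphi\geq0$ where $\theta\geq\psi$, and $\cos q\theta\leq\cos^q\theta$ where $\theta\leq\psi$. So \eqref{eq:phi} gives $-\varphi(z)\leq\cot\psi\,|\Im z|^q\leq K_p^q|\Im z|^q$. The last assertion of Theorem~\ref{thm:transfer} now yields
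\[
 \|F\|_q^q\leq K_p^q\Bigl(\|Q\|_q^q+\sum_j|y_j|^q\Bigr).
\]
By \eqref{eq:kahan} and duality,
\[
 \|A-D\|_p^p+\sum_j|\Im\beta_j|^p\leq K_p^p\|A-B\|_p^p .
\]
The second inequality follows from $|z|^p\leq|\Re z|^p+|\Im z|^p$, and it extends to $p=2$ by continuity.

For optimality, let $N\neq0$ be strictly upper triangular. Choose $Z$ with $\|Z\|_p=1$ and $\Tr NZ=\|N\|_q$. Write $Z=A-B$, where $A$ is Hermitian and $B$ is upper triangular with purely imaginary diagonal. Then $\Tr NB=0$, so
\[
 \|N\|_q=\Tr(A\Re N)\leq\|A\|_p\|\Re N\|_q .
\]
Both left sides in the corollary are at least $\|A\|_p$. It remains to use \eqref{eq:extremal} with exponent $q$.
\end{proof}

Theorem~\ref{thm:main} needs the upper bound of Theorem~\ref{thm:essen} only for $p\geq2$, and our proof does not give it for smaller $p$. We end with that case.

\begin{question}
Let $1<p<2$. Does every nilpotent matrix $N$ satisfy
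\[
 \|\Re N\|_p\leq\sin(\pi/2p)\,\|N\|_p\,?
\]
\end{question}

\end{document}
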